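\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

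\title[Surfaces violating the trace formula]
{Surfaces violating the trace formula for the rational volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field with algebraically closed residue
field of characteristic $p>0$. We show that Nicaise's conjectural trace formula
for the rational volume fails over every such field, already for surfaces with
trivial Galois action on cohomology. For $p\geq 5$, such a surface with Euler
characteristic $12$ can have any rational volume, and it can have no rational
point. As an application, we obtain simply connected varieties with rational
points and trivial monodromy that have no log smooth model.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about the extent to which the cohomology of a variety over a
strictly local field controls its rational points. We shall see that, in positive
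residue characteristic, the expected control breaks down in dimension two.

Throughout, $R$ is a complete discrete valuation ring with field of fractions $K$,
uniformizer $\pi$, and algebraically closed residue field $k$ of characteristic
$p>0$. Let $X$ be a smooth proper $K$-scheme. A \emph{weak N\'eron model} is a
smooth separated $R$-scheme $\mathcal{X}$ of finite type with generic fiber $X$
and $\mathcal{X}(R)=X(K)$. By the work of Loeser and Sebag \cite{LS}, the Euler
characteristic
$$
s(X)=\chi(\mathcal{X}_k)
$$
depends only on $X$. It is called the \emph{rational volume}, and it vanishes if
$X(K)$ is empty. On the cohomological side, fix a prime $\ell\neq p$ and write
$H^i(X)=H^i(X_{\bar{K}},\QQ_\ell)$. Let $P$ be the wild inertia group, let
$\varphi$ be a topological generator of the tame Galois group, and put
$$
\Tr(X)=\sum_i(-1)^i\Tr(\varphi\mid H^i(X)^P).
$$
The \emph{trace formula} is the equality $s(X)=\Tr(X)$. It is modeled on the count
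of points over finite fields, and goes back to Nicaise and Sebag \cite{NS2007}.
Its analogue in residue characteristic zero always holds \cite{Nicaise2011}.

In our situation some hypothesis is needed. One calls $X$ \emph{cohomologically
tame} if $P$ acts trivially on all $H^i(X)$. Nicaise \cite{Nicaise2013} proposed
that the trace formula holds if $X$ is geometrically connected, cohomologically
tame, and has a point over a tame extension of $K$. Following Smeets
\cite{Smeets}, we call this \emph{Nicaise's conjecture}. It is true for curves
\cite{Nicaise2011}, \cite{Nicaise2013} and for abelian varieties \cite{HN}. Smeets
\cite{Smeets} proved it in every dimension for varieties with a proper log smooth
model.

We disprove the conjecture over every $K$. Let us say that a smooth projective
surface is \emph{of split type} if, for each prime $\ell\neq\chara(K)$, its
cohomology groups are the Galois modules
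$$
\QQ_\ell,\quad 0,\quad \QQ_\ell(-1)^{\oplus 10},\quad 0,\quad \QQ_\ell(-2).
$$
This is the cohomology of the plane blown up in nine rational points. For
$\ell\neq p$ the Galois action is then trivial, and $\Tr(X)=12$. Put $c=1$ for
$p\geq5$, and $c=2$ for $p=3$, and $c=3$ for $p=2$. Our first main result is:

\begin{maintheorem}
For every integer $n$ divisible by $c$, there is a surface $X$ of split type over
$K$ with $X(K)\neq\emptyset$ and $s(X)=n$.
\end{maintheorem}

So for $p\geq 5$ the trace formula does not even hold as a congruence. The
conjecture would also give a criterion for the existence of rational points, namely
$\Tr(X)\neq0$. Our second main result shows that this consequence fails too:

\begin{maintheorem}
There is a smooth projective geometrically connected surface $X$ over $K$ that is
cohomologically tame, has a point over a tame extension, and satisfies
$\Tr(X)\neq0$, but has no rational point. For $p\geq5$ it can be chosen of split
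type.
\end{maintheorem}

These examples bear on a second problem. By Nakayama \cite{Nakayama}, a variety
with a proper log smooth model is cohomologically tame. Converses were proved by
Saito \cite{Saito} and Stix \cite{Stix} for curves of genus at least two, and by
Bellardini and Smeets \cite{BS} for abelian varieties. The latter authors ask
when the converse holds in higher dimensions. We shall see that it fails for simply
connected varieties with rational points and trivial Galois action: for surfaces in
equal characteristic, and for rational varieties in mixed characteristic.

The closest earlier observation is due to Nicaise \cite{Nicaise2011}. The trace
formula fails for a nontrivial torsor under a tame elliptic curve with additive
reduction, and this is why the conjecture requires a tame point. Blowing up $\PP^3$
along such a curve already gives a counterexample in mixed characteristic, by the
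additivity used in Section \ref{log}. That example has nontrivial monodromy, and
says nothing about surfaces or about the existence of points. Our approach is to
use these curves as fibers. We start with an isotrivial elliptic surface
$J\ra\PP^1$ and twist it by a torsor of order $p$, in the manner of Kodaira's
logarithmic transformations. Rational cohomology does not notice the twist. By
approximation, the twist can be made trivial over one affinoid in $\PP^1$ and free
of rational points over another, with all multiple fibers lying in the gap between
the two. In this way we can delete a prescribed part of $J(K)$.

The paper is organized as follows. Section \ref{volumes} collects facts on rational
volumes and affinoids. In Section \ref{twisting} we construct the twisted surfaces
and compute their cohomology. Sections \ref{equal} and \ref{mixed} produce the
required torsors, in equal and in mixed characteristic. The two main results are
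proved in Section \ref{examples}, and Section \ref{log} treats log smooth models.

\section{Rational volumes and affinoids}
\label{volumes}

Let $Z$ be a smooth, separated, quasicompact rigid space over $K$. A \emph{formal
weak N\'eron model} is a smooth separated formal $R$-scheme $\mathfrak{Z}$ of finite
type, together with an open embedding $\mathfrak{Z}_K\subset Z$ that is bijective on
$K$-points. Such models exist \cite{BSch}, and $s(Z)=\chi(\mathfrak{Z}_k)$ does not
depend on the model (\cite{LS}; see also \cite{NS2009} for mixed characteristic).
The completion of a weak N\'eron model is a formal one, so this extends the
definition given in the introduction.

\begin{lemma}
\label{additivity}
\begin{enumerate}
\item If $Z_1,\ldots,Z_r\subset Z$ are disjoint quasicompact open subspaces whose
union contains $Z(K)$, then $s(Z)=\sum s(Z_i)$.
\item We have $s(Z\times Z')=s(Z)s(Z')$.
\item Blowing up a rational point on a smooth proper surface raises $s$ by one.
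\end{enumerate}
\end{lemma}

\proof
For (1) take the disjoint union of models of the $Z_i$, and for (2) the product of
models. For (3), extend the point to a section of a weak N\'eron model and blow up
this section.
\qed

\medskip
We call an affinoid in $\PP^1$ \emph{basic} if it has the form
$$
U=\{\,|\tau|\leq1,\ |\tau-a_1|=\ldots=|\tau-a_r|=1\,\},
$$
where $\tau$ is a coordinate on $\PP^1_K$, $r\geq0$, and the $a_i\in R$ have distinct
residues. Equivalently, $U$ is the complement of a nonempty finite set of residue
classes for some model $\PP^1_R$. It is the generic fiber of $\Spf(A)$, where $A$ is
the completion of $R[\tau,1/\prod(\tau-a_i)]$. Hence $s(U)=1-r$. Since $A/\pi A$ is
a domain, every unit on $U$ has the form $\pi^eu$ with $e\in\ZZ$ and $u\in A^\times$.
Every line bundle on $\PP^1$ is trivial on $U$, because $U$ misses the point
$\tau=\infty$.

A finite disjoint union of basic affinoids, possibly empty, is called
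\emph{standard}. Such a set may contain all rational points, as
$\{|\tau|\geq1\}\cup\{|\tau|\leq|\pi|\}$ does. We need the following form of Runge's
theorem.

\begin{lemma}
\label{runge}
Let $U\subset\PP^1$ be a nonempty standard affinoid, $S\subset\PP^1_K$ a finite set of
closed points, and $\shF$ a vector bundle on $\PP^1_K$. Consider the rational sections
of $\shF$ whose poles are simple, lie outside $U\cup S$, and have separable residue
fields. They are dense in $\Gamma(U,\shF)$.
\end{lemma}

\proof
Each basic component $U_j$ equals $\{|\rho_j|\leq1\}$, where
$\rho_j=\tau+\sum1/(\tau-a_i)$ in the above notation. The $U_j$ are disjoint, so
$\rho=(\sum\rho_j^{-1})^{-1}$ is nonconstant and $U=\{|\rho|\leq1\}$. With
$W=\rho^{-1}(\AA^1)$ we get
$\Gamma(U,\shF)=\Gamma(W,\shF)\otimes_{K[\rho]}K\langle\rho\rangle$. Thus
$\Gamma(W,\shF)$ is dense.

We may assume $\shF=\O(d)$. A section over $W$ is then a quotient $F/Q$ of binary
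forms, where $Q$ has no zero on $U$. The separable forms $Q'$ of the same degree
without zeros in $S$ make up a nonempty Zariski open set. So they come arbitrarily
close to $Q$. Then $Q'/Q$ tends to $1$ on $U$, and $F/Q'$ tends to $F/Q$.
\qed

\section{Twists of isotrivial elliptic surfaces}
\label{twisting}

We fix an elliptic curve $E$ over $K$ and integers $m,c$ from the following table.
The last row is used only in Section \ref{log}.
$$
\begin{array}{l|l|c|c}
 & E & m & c\\ \hline
p\geq5 & y^2=x^3+1 & 6&1\\
p=3 & y^2=x^3-x & 4&2\\
p=2 & y^2+y=x^3 & 3&3\\
\chara(K)=p>2 & y^2=\text{cubic over $k$, supersingular} & 2&4
\end{array}
$$
In each case $E$ has good reduction, and $m$ and $c$ are prime to $p$. The group
$\mu_m\subset K^\times$ acts on $E$ by $(x,y)\mapsto(\zeta^{-2}x,\zeta^{-3}y)$. The
fixed scheme is \'etale of order $c$.

Next we choose a $\mu_m$-stable finite subgroup scheme $G\subset E$. If
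$\chara(K)=0$, let $G=E[p]$. If $\chara(K)=p$, then $E$ is defined over $k$, and we
let $G=\ZZ/p\ZZ$ if $E$ is ordinary and $G=\alpha_p$ if $E$ is supersingular. In
these two cases we write
$$
G=\{z^p-hz=0\}\subset\GG_a,\qquad h\in\{0,1\},
$$
and $\mu_m$ acts on $G$ through a character $\psi:\mu_m\ra k^\times$. We always have
$G^{\mu_m}=0$. In particular $\psi$ is nontrivial.

Let $f\in K[t]$ be either $f=t$ or a separable polynomial of degree $m$. Let
$D\ra\PP^1$ be the smooth projective curve $w^m=f(t)$, on which $\mu_m$ acts by
$w\mapsto\zeta w$. The branch locus $S\subset\PP^1$ is \'etale over $K$, and the
covering is totally ramified over $S$.

\begin{definition}
An \emph{admissible torsor} is a $\mu_m$-equivariant $G$-torsor $T^0\ra D^0$, where
$D^0\subset D$ is the preimage of an open subset $B^0\subset\PP^1$ containing $S$. If
$\chara(K)=p$, we require in addition that it is given by $z^p-hz=g$, for a function
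$g\in\O(D^0)$ with $g(\zeta d)=\psi(\zeta)^pg(d)$ whose poles on $D$ are simple and
have separable residue fields.
\end{definition}

Such a torsor extends to a finite covering $T\ra D$ with an action of
$G\rtimes\mu_m$. For $\chara(K)=0$, take the normalization of $D$ in $T^0$. For
$\chara(K)=p$, pull back the morphism $\PP^1\ra\PP^1$, $z\mapsto z^p-hz$ along
$g:D\ra\PP^1$. The antidiagonal action of $G$ on $E\times T$ is free, and we set
$$
Y=(E\times T)/G.
$$
This is a projective surface with a $\mu_m$-action and an equivariant map $Y\ra D$.

\begin{lemma}
\label{smooth}
The surface $Y$ is smooth over $K$. For each point $d\in D$ over $S$, it is
equivariantly isomorphic to $E\times D$ over the complete local ring
$\O_{D,d}^\wedge$.
\end{lemma}

\proof
Where $T\ra D$ is a $G$-torsor, $Y\ra D$ is an $E$-torsor, hence smooth. Over the
remaining points, $T$ is smooth over $K$. This is clear in characteristic zero, and in
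characteristic $p$ it holds because $g:D\ra\PP^1$ is \'etale at its poles. As
$E\times T\ra Y$ is faithfully flat, $Y$ is smooth there too.

Let $d$ lie over $S$. The fiber $T_d$ has a $\kappa(d)$-point fixed by $\mu_m$. In
characteristic $p$ we have $g(d)=0$ and take $z=0$. In characteristic zero, a
generator of $\mu_m$ acts on the geometric fiber by an affine map whose linear part
has no nonzero fixed vector. So it has a unique fixed point, which is rational by
uniqueness. We obtain a fixed $\kappa(d)$-point of $Y_d$. Since $Y\ra D$ is smooth
over $d$ and $m$ is invertible, this point lifts order by order to an equivariant
section over $\O_{D,d}^\wedge$. The section trivializes the $E$-torsor.
\qed

\medskip
The group $\mu_m$ acts freely on $Y$ outside the fibers over $S$. By the lemma,
$Y/\mu_m$ has only tame cyclic quotient singularities, at points with separable
residue fields. Its Hirzebruch--Jung resolution $\tilde{X}$ is therefore smooth over
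$K$. Let
$$
X\lra\PP^1
$$
be the relatively minimal model of the genus one fibration $\tilde{X}\ra\PP^1$. Only
curves over $S$ get contracted, because the other fibers are geometrically
irreducible. Over the separable closure, the components of the fibers of $\tilde{X}$
over $S$ are projective lines. They are thus contracted to rational points, and $X$ is
again smooth and projective.

For the trivial torsor we have $Y=E\times D$, and we write $\tilde{J}$ and $J$ for
the resulting surfaces. The fibration $J\ra\PP^1$ has a section. For $m=6,4,3$ its
Weierstrass equation is
\begin{equation}
\label{weierstrass}
y^2=x^3+f,\qquad y^2=x^3-fx,\qquad y^2+fy=x^3,
\end{equation}
respectively. For $m=2$ it is the quadratic twist of $E$ by $f$. By Lemma
\ref{smooth}, the morphisms $\tilde{X}\ra X$ and $\tilde{J}\ra J$ become isomorphic
over the completion of $\PP^1$ along $S$.

\begin{proposition}
\label{cohomology}
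For all $i$ and all $\ell\neq\chara(K)$, the Galois modules $H^i(X)$ and $H^i(J)$ are
isomorphic.
\end{proposition}

\proof
Put $\bar{G}=G(\bar{K})$. Over $\bar{K}$, the maps $(E\times T)/\bar{G}\ra Y$ and
$T/\bar{G}\ra D$ are universal homeomorphisms. Translations act trivially on
$H^*(E)$. Hence
$$
H^*(Y)=H^*(E\times T)^{\bar{G}}=H^*(E)\otimes H^*(T)^{\bar{G}}=H^*(E\times D),
$$
compatibly with $\mu_m$ and the Galois group. So $H^*(\tilde{X})$ is the direct sum of
$H^*(E\times D)^{\mu_m}$ and the Tate twist of the permutation module on the
exceptional curves of $\tilde{X}\ra Y/\mu_m$. It is also the direct sum of $H^*(X)$
and the corresponding module for $\tilde{X}\ra X$. Both Galois sets of curves are the
same for $X$ and for $J$. Now apply the Krull--Schmidt theorem.
\qed

\medskip
For a standard affinoid $U\subset\PP^1$, we denote by $D_U,X_U,J_U$ its preimages.
In the rest of this section and in the next two, \emph{$U_0$ and $U_1$ are disjoint
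standard affinoids whose union contains $\PP^1(K)$, and $U_1$ is disjoint from $S$}.

\begin{definition}
An admissible torsor is \emph{adapted} to $(U_0,U_1)$ if $B^0$ contains
$U_0\cup U_1$ and the following hold:
\begin{enumerate}
\item The map $Y\ra D$ has an equivariant section over $D_{U_0}$.
\item For each $b\in U_1(K)$, the fiber $X_b$ has no rational point.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{volume}
For an adapted torsor we have $X_{U_0}\simeq J_{U_0}$ and $X(K)=X_{U_0}(K)$.
Consequently $s(X)=s(J)-s(J_{U_1})$.
\end{proposition}

\proof
By rigid GAGA, the section gives an equivariant isomorphism $Y\simeq E\times D$ after
base change along $\Spec\O(U_0)\ra\PP^1$. So the base changes of $X$ and $J$ have
isomorphic generic fibers. The morphism $\Spec\O(U_0)\ra\PP^1$ induces isomorphisms on
complete local rings at closed points. Hence both base changes are regular and
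relatively minimal, and therefore isomorphic. Condition (2) gives $X(K)=X_{U_0}(K)$.
The formula follows from Lemma \ref{additivity}.
\qed

\medskip
To check condition (2) we shall use the following observation. Let $L/K$ be a field
extension, and $d\in D(L)$ a point over $b\in U_1(K)$. Then $X_b\otimes L=Y_d$. So
$X_b(K)$ is empty as soon as the class of $T_d$ has nonzero image under
$H^1(L,G)\ra H^1(L,E)$. Here cohomology refers to the flat topology.

\section{Torsors in equal characteristic}
\label{equal}

In equal characteristic, it suffices to prescribe the absolute value of one function.

\begin{proposition}
\label{adapted equal}
If $\chara(K)=p$, there is a torsor adapted to $(U_0,U_1)$.
\end{proposition}

\proof
Consider the $E$-torsor $Q=(E\times\AA^1)/G\ra\AA^1$ given by $r=z^p-hz$. It carries a
$\mu_m$-action that fixes the image $o\in Q(K)$ of $(0,0)$. As $m$ is invertible, we
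can complete $r$ to a regular system of parameters $r,\xi$ at $o$ with $\xi$ an
eigenfunction. The curve $\xi=0$ is invariant, and \'etale over $\AA^1$ at $o$. By the
inverse function theorem, $Q\ra\AA^1$ has an equivariant section over some disc
$|r|\leq\epsilon$, where $0<\epsilon<1$.

Let $\shF$ be the $\psi^p$-eigensheaf in the direct image of $\O_D$. It is a line
bundle on $\PP^1$. On a basic component $U'\subset U_1$, choose a generator $e$ of
$\shF$. The covering $D\ra\PP^1$ is \'etale over $U'$, so $e^m$ is a unit on $U'$.
Hence $e$ has constant valuation on $D_{U'}$, lying in $\frac1m\ZZ$ if we normalize
$v(\pi)=1$. Since $p\nmid m$, we may multiply $e$ by a power of $\pi$ so that $mv(e)$
is a negative integer prime to $p$.

These generators, together with zero on $U_0$, form a section of $\shF$ over
$U_0\cup U_1$. Approximate it to within $\epsilon$ by a rational section $g$ as in
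Lemma \ref{runge}. The poles of $g$ on $D$ lie in the \'etale locus of $D\ra\PP^1$, so
they are simple and have separable residue fields. Thus $z^p-hz=g$ is an admissible
torsor. Over $D^0$ the surface $Y$ is the pullback of $Q$ along $g$, and
$|g|\leq\epsilon$ on $D_{U_0}$. This gives condition (1).

Let $b\in U_1(K)$. Put $L=K(\pi^{1/m})$, with valuation ring $R_L$, and choose
$d\in D(L)$ over $b$. Suppose the class of $T_d$ vanishes in $H^1(L,E)$. Then it comes
from a point in $(E/G)(L)$. Since $E$ and $G$ are defined over $k$, this point extends
over $R_L$, and so does the torsor $T_d$. This means
$$
g(d)=z^p-hz+a\qquad\text{for some $z\in L$ and $a\in R_L$.}
$$
As $v(g(d))<0$, we get $mv(g(d))=p\cdot mv(z)\in p\ZZ$. This contradicts the choice of
$g$, so condition (2) holds.
\qed

\section{Torsors in mixed characteristic}
\label{mixed}

In this section we assume $\chara(K)=0$, so that $G=E[p]$. The ramification of
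$G$-torsors is now bounded, and we need another source of curves without points.

\begin{lemma}
\label{infinite}
For every elliptic curve $C$ over $K$, the group $H^1(K,C)[p]$ is infinite.
\end{lemma}

\proof
By B\'egueri's duality theorem \cite{Begueri}, $H^1(K,C)$ is the Pontryagin dual of
the fundamental group $\pi_1(C(K))$, where $C(K)$ is viewed as a proalgebraic group
over $k$. Suppose its $p$-torsion is finite. Then the pro-$p$ part of $\pi_1(C(K))$ is
a finitely generated $\ZZ_p$-module. The kernel of reduction in $C(K)$ is connected,
and maps onto $\GG_a$ with connected kernel. The functor $\pi_1$ is left exact, and
exact on sequences of connected groups \cite{Serre}. So $\pi_1(\GG_a)$ is a
subquotient of $\pi_1(C(K))$. But $\Hom(\pi_1(\GG_a),\ZZ/p\ZZ)\simeq k$ is infinite, a
contradiction.
\qed

\medskip
The group $G(\bar{K})$ is free of rank one over $\ZZ[\zeta_m]/(p)$. The Galois group
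acts through the units of this ring, whose number is prime to $p$. Hence there is a
finite tame extension $L/K$ that contains $\pi^{1/m}$ and splits both $G$ and $\mu_p$.
Let $R_L$ be its valuation ring, with maximal ideal $\maxid$. Put
$$
\Gamma=\Gal(L/K)\times\mu_m\qquad\text{and}\qquad M=\Hom(\mu_{p,L},G_L).
$$
Then $M$ is an $\FF_p[\Gamma]$-module of dimension two. The order of $\Gamma$ is prime
to $p$, so we may average over $\Gamma$ and its subgroups.

Let $V$ be an affine $K$-scheme with a $\mu_m$-action. Kummer theory gives a
$\Gamma$-equivariant map $\O(V_L)^\times\otimes M\ra H^1(V_L,G)$. By the
Hochschild--Serre sequence, $H^1(V_L,G)^\Gamma$ is the group of $\mu_m$-equivariant
$G$-torsors over $V$. So each element of
$$
N(V)=(\O(V_L)^\times\otimes M)^\Gamma
$$
defines such a torsor, functorially in $V$. We apply this also to the spectra of
affinoid algebras.

Write $H=L^\times\otimes M=H^1(L,G)$, and let $H'\subset H$ be the kernel of the
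surjection $H\ra H^1(L,E)[p]$. It is stable under $\Gamma$. For $n\geq1$, let
$H_n\subset H$ be the image of $(1+\maxid^n)\otimes M$. Then $H/H_1\simeq M$ is finite,
and $H_n=0$ for large $n$. The two-dimensional $k$-vector space
$$
W_n=(\maxid^n/\maxid^{n+1})\otimes_{\FF_p}M
$$
maps onto $(H_n+H')/(H_{n+1}+H')$. Let $Z_n\subset W_n$ be the kernel of this map.

\begin{lemma}
\label{closed}
The subgroup $Z_n\subset W_n$ is Zariski closed.
\end{lemma}

\proof
A basis of $M$ identifies $G_L$ with $\mu_p^2$. The $p$-th power map of $\GG_m^2$ is
then a $G$-torsor, and it induces an $E$-torsor $Q\ra\GG_{m,L}^2$. Extend the latter to
a projective morphism $\mathcal{Q}\ra\GG^2_{m,R_L}$. A pair of units has its class in
$H'$ if and only if it lifts to $\mathcal{Q}(R_L)$. So $Z_n$ is the intersection of
$W_n\subset\GG_m^2(R_L/\maxid^{n+1})$ with the image of $\mathcal{Q}(R_L)$.

By Greenberg's approximation theorem \cite{Greenberg1966}, this image equals the image
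of $\mathcal{Q}(R_L/\maxid^N)$ for some $N>n$. The map
$\mathcal{Q}(R_L/\maxid^N)\ra\GG_m^2(R_L/\maxid^{n+1})$ is induced by a morphism of
$k$-schemes of finite type \cite{Greenberg1961}, so its image is constructible. The
resulting structure on $W_n$ agrees with the linear one up to a power of Frobenius.
Thus $Z_n$ is a constructible subgroup of $W_n$, and hence closed.
\qed

\begin{lemma}
\label{local}
Let $U$ be a basic affinoid disjoint from $S$. Then there are a standard affinoid
$U^*\subset U$ with $U^*(K)=U(K)$, and an element $a\in N(D_{U^*})$, such that
$a(d)\notin H'$ for all $d\in D_{U^*}(L)$.
\end{lemma}

\proof
Let $\tau$ and $A$ be as in Section \ref{volumes}. The covering $D_U\ra U$ is obtained
by extracting an $m$-th root of a unit $\pi^eu$, with $u\in A^\times$. Hence
$D_U\otimes L$ is the generic fiber of the formal spectrum of
$$
A'=(A\otimes_RR_L)[w']/(w'^m-u).
$$
The special fiber $C=\Spec(A'/\maxid A')$ is a $\mu_m$-torsor over the connected smooth
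affine curve $\Spec(A/\pi A)$. The group $\Gamma$ acts on $w'$, and on $C$, through a
surjection $\Gamma\ra\mu_m$. Its kernel $I$ projects isomorphically onto $\Gal(L/K)$.

The action of $I$ on $E_L$ defines a twist $E^*$ of $E$ over $K$, and
$(H/H')^I=H^1(K,E^*)[p]$. This group is infinite by Lemma \ref{infinite}. Now $H/H'$
has a finite filtration whose quotients are a finite group and the groups $W_n/Z_n$.
Since taking $I$-invariants is exact, there are $n\geq1$ and a vector
$\theta\in W_n^I$ that does not lie in $Z_n$.

The group $\Gamma/I$ acts freely on the affine curve $C$. So there is a
$\Gamma$-equivariant morphism $\phi:C\ra W_n^I$ that takes the value $\theta$ at a given
point. Indeed, take any morphism with this value that vanishes on the rest of the
orbit, and sum its translates. View $\phi$ as an invariant element of
$(\maxid^nA'/\maxid^{n+1}A')\otimes M$, and lift it to an invariant element $a$ of
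$(1+\maxid^nA')\otimes M$. If $d\in D_U(L)$ reduces to $\bar{d}\in C$, then
$a(d)\in H_n$ has leading term $\phi(\bar{d})$. Hence $a(d)\notin H'$ whenever
$\phi(\bar{d})\notin Z_n$.

By Lemma \ref{closed}, the set $\phi^{-1}(Z_n)$ is closed. It is $\Gamma$-stable and
different from $C$, and $\Gamma$ permutes the components of $C$ transitively. So this
set is finite. It lies over finitely many residue classes $|\tau-b_j|<1$, with
$b_j\in R$. Let $U^*$ be obtained from $U$ by replacing each of these classes with the
disc $|\tau-b_j|\leq|\pi|$. This is a standard affinoid with the same rational points.

It remains to redefine $a$ over these discs. There $u$ is an $m$-th power. So the
preimage of such a disc in $D\otimes L$ consists of $m$ discs over $L$, which $\Gamma$
permutes transitively with stabilizer $I$. Choose an element of $H^I$ outside $H'$,
regard it as a constant on one of the $m$ discs, and transport it to the others by
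$\Gamma$.
\qed

\medskip
We now pass to a global torsor. The method of approximating and then averaging is
familiar from the Grunwald problem, compare \cite{Saltman}.

\begin{proposition}
\label{adapted mixed}
If $\chara(K)=0$, there is a torsor adapted to $(U_0,U_1^*)$, for some standard
affinoid $U_1^*\subset U_1$ with the same rational points as $U_1$.
\end{proposition}

\proof
Apply Lemma \ref{local} to the components of $U_1$, and extend by the trivial element
over $U_0$. This gives $U_1^*$ and an element $a\in N(D_U)$, where $U=U_0\cup U_1^*$.
Write $a=a_1\otimes m_1+a_2\otimes m_2$, with units $a_i$ on $D_U\otimes L$ and a basis
$m_1,m_2$ of $M$.

Apply Lemma \ref{runge} to the direct image of $\O_{D\otimes L}$. We find rational
functions $g_i$ on $D\otimes L$, without poles over $U\cup S$, such that $g_i/a_i$ is
close enough to $1$ on $D_U\otimes L$ to be the $p$-th power of a unit. After adding
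small constants, the $g_i$ have no zeros over $S$ either. So they are units on
$D^0\otimes L$ for some open subset $B^0\subset\PP^1$ containing $U\cup S$.

The average of $g_1\otimes m_1+g_2\otimes m_2$ over $\Gamma$ lies in $N(D^0)$ and
restricts to $a$. It defines an admissible torsor that is equivariantly trivial over
$D_{U_0}$, which gives condition (1). Every $b\in U_1^*(K)$ lifts to a point
$d\in D(L)$, and $a(d)\notin H'$. This gives condition (2).
\qed

\section{Failure of the trace formula}
\label{examples}

Replacing $U_1$ by $U_1^*$ does not change $s(J_{U_1})$, by Lemma \ref{additivity}.
So Propositions \ref{cohomology}, \ref{volume}, \ref{adapted equal} and
\ref{adapted mixed} combine to the following statement, valid for every $K$.

\begin{theorem}
\label{surgery}
Let $U_0,U_1\subset\PP^1$ be disjoint standard affinoids whose union contains
$\PP^1(K)$, with $U_1$ disjoint from $S$. Then there is a smooth projective surface
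$X\ra\PP^1$ with the following properties:
\begin{enumerate}
\item For all $\ell\neq\chara(K)$, we have $H^*(X)\simeq H^*(J)$ as Galois modules.
\item The image of $X(K)$ in $\PP^1(K)$ is $U_0(K)$.
\item We have $s(X)=s(J)-s(J_{U_1})$.
\end{enumerate}
\end{theorem}

It remains to choose $f$ and the two affinoids. We begin with the first main result.

\begin{theorem}
\label{values}
For every integer $n$ divisible by $c$, there is a surface $X$ of split type with
$X(K)\neq\emptyset$ and $s(X)=n$.
\end{theorem}

\proof
Take $f=t$, so that $D=\PP^1$ and $S=\{0,\infty\}$. The Weierstrass equation can be
solved for $t$ (for $m=2$, write it as $ty^2=\text{cubic}$). Hence $J$ is a relatively
minimal rational elliptic surface, and has Euler characteristic $12$.

Let $\mathcal{E}$ be the smooth model of $E$. The locus in
$\mathcal{E}\times\PP^1_R$ where $\mu_m$ does not act freely is a disjoint union of
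sections, namely torsion points of order prime to $p$ over $0$ and $\infty$. The action
is linear \'etale locally along these sections. So the Hirzebruch--Jung resolution can
be carried out over $R$, and $\tilde{J}$ has a smooth projective model. It follows that
$s(\tilde{J})=\chi(\tilde{J})$, and that the Galois group acts trivially on the
N\'eron--Severi group. Therefore $\tilde{J}$ arises from $J$ by repeatedly blowing up
rational points. We conclude that $J$ is of split type, and that $s(J)=12$ by Lemma
\ref{additivity}.

Put $\tau=(t-\pi)/\pi^2$. On the disc $\Delta=\{|\tau|\leq1\}$, the function $t/\pi$ is
an $m$-th power. Hence $J_\Delta\simeq J_\pi\times\Delta$, where $J_\pi$ is the fiber at
$t=\pi$. By Tate's algorithm, $J_\pi$ has reduction type II, III, IV, I$_0^*$ for
$m=6,4,3,2$, respectively. The special fiber of its N\'eron model thus consists of $c$
affine lines, and $s(J_\pi)=c$.

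Write $n=12-cr$, and choose $a_1,a_2,\ldots\in R$ with distinct residues. If $r\geq1$,
put
$$
U_1=\bigcup_{i=1}^r\{|\tau-a_i|\leq|\pi|\},\qquad
U_0=\bigcap_{i=1}^r\{|\tau-a_i|\geq1\}.
$$
If $r\leq0$, put
$$
U_1=\bigcap_{i=1}^{1-r}\{|\tau-a_i|=1\},\qquad
U_0=\{|\tau|\geq|\pi|^{-1}\}\cup\bigcup_{i=1}^{1-r}\{|\tau-a_i|\leq|\pi|\}.
$$
In both cases Theorem \ref{surgery} applies, with $U_1\subset\Delta$ and $s(U_1)=r$. It
gives a surface $X$ of split type with $s(X)=12-cr=n$. Since $U_0(K)$ is nonempty, so is
$X(K)$.
\qed

\medskip
For $n\neq12$ this contradicts Nicaise's conjecture. Products with projective spaces
give counterexamples in all dimensions at least two. For the second main result, we
place the singular fibers over non-rational points and take $U_0$ empty.

\begin{theorem}
\label{pointless}
\begin{enumerate}
\item For $p\geq5$, there is a surface $X$ of split type that has a point over
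$K(\pi^{1/2})$, but no point over $K$.
\item For every $p$, there is a smooth projective geometrically connected surface $X$
that is cohomologically tame with $\Tr(X)=c$, and has a point over $K(\pi^{1/m})$, but
no point over $K$.
\end{enumerate}
\end{theorem}

\proof
(1) Here $m=6$. Take $f=(t^3-1)^2-\pi^3$, and let $\omega$ range over the cube roots of
unity. The six roots of $f$ lie in $K(\pi^{1/2})$, and each satisfies
$|t-\omega|=|\pi|^{3/2}$ for some $\omega$. Hence the standard affinoid
$$
U_1=\bigcap_\omega\{|t-\omega|\geq1\}\ \cup\ \bigcup_\omega\{|t-\omega|=|\pi|\}\ \cup\
\bigcup_\omega\{|t-\omega|\leq|\pi|^2\}
$$
contains $\PP^1(K)$ and is disjoint from $S$. With $U_0=\emptyset$, Theorem
\ref{surgery} gives a surface $X$ without rational points. Its fibers over $S$ are those
of $J$, so they have points over $K(\pi^{1/2})$.

We must check that $J$ is of split type. By (\ref{weierstrass}), it is the geometrically
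rational elliptic surface
$$
\xi\eta=(x-\pi)(x-\omega\pi)(x-\omega^2\pi),\qquad
\xi=y-(t^3-1),\quad\eta=y+(t^3-1),
$$
where now $\omega\neq1$. The Weierstrass model over $\PP^1_R$ is smooth over $R$, except
at the three points $\xi=\eta=x=\pi=0$. At these points, $\xi,\eta,x$ are \'etale
coordinates on the ambient affine space. Near them, blow up the ideal $(\xi,x-\pi)$,
which is invertible away from the singular points. One chart is smooth over $R$. The
other is given by $\xi'\eta=(x-\omega\pi)(x-\omega^2\pi)$, and it becomes smooth after
blowing up $(\xi',x-\omega\pi)$. The generic fiber is unchanged, so $J$ has a smooth
proper model. Hence the Galois group acts trivially on its N\'eron--Severi group, and
$J$ is of split type.

(2) Take $f=t^m-\pi$, with $U_1=\{|t|\geq1\}\cup\{|t|\leq|\pi|\}$ and $U_0=\emptyset$.
As before, the resulting surface $X$ has no rational point, and it has a point over
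$L=K(\pi^{1/m})$.

The module $H^*(J)$ differs from $H^*(E\times D)^{\mu_m}$ by permutation modules on
curves lying over $S$. These curves are defined over $L$. None is fixed by $\varphi$,
which permutes the roots of $f$ cyclically. Over $L$, the curve $D$ becomes the Fermat
curve $w^m=t^m-z^m$, which has good reduction. So $J$ is cohomologically tame, and
$\varphi$ acts on $H^*(D)$ like $z\mapsto\zeta_0z$, for a generator $\zeta_0$ of
$\mu_m$. Therefore
$$
\Tr(J)=\frac1m\sum_{\zeta\in\mu_m}\Lambda(\zeta\mid E)\,\Lambda(\sigma_\zeta\mid D),
\qquad \sigma_\zeta(w:t:z)=(\zeta w:t:\zeta_0z),
$$
where $\Lambda$ denotes the Lefschetz number. The tame automorphism $\sigma_\zeta$ has
$m$ fixed points if $\zeta=1$ or $\zeta=\zeta_0$, and none otherwise. Since
$\Lambda(1\mid E)=0$ and $\Lambda(\zeta_0\mid E)=c$, we get $\Tr(X)=\Tr(J)=c$.
\qed

\section{Logarithmic good reduction}
\label{log}

A smooth proper $K$-scheme has \emph{logarithmic good reduction} if it has a proper flat
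model that is log smooth over $R$, for the log structures defined by the special fibers.
Smeets \cite{Smeets} proved that every such scheme satisfies $s(X)=\Tr(X)$. So the
surfaces in Theorem \ref{values} with $n\neq12$ do not have logarithmic good reduction.
One might suspect that wild ramification hidden in the fundamental group is to blame.
This is not so:

\begin{theorem}
Over every $K$, there is a smooth projective variety $Z$ that is geometrically simply
connected, has a rational point, and has trivial Galois action on $H^*(Z)$ for all
$\ell\neq p$, but violates the trace formula and does not have logarithmic good
reduction. If $\chara(K)=p$, it can be chosen to be a surface. If $\chara(K)=0$, it can
be chosen rational over $K$, of any dimension $N\geq5$.
\end{theorem}

\proof
By Smeets's theorem, the last of the listed properties follows from the failure of the
trace formula.

Suppose $\chara(K)=p$. Take $E$ supersingular, with $m=2$ for odd $p$ and $m=3$ for
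$p=2$. Let $Z=X$ be a surface as in Theorem \ref{values} with $n\neq12$. Now
$G=\alpha_p$, so the equivariant maps
$$
Y\lra(E/G)\times D\longleftarrow E\times D
$$
are universal homeomorphisms. Hence the function fields of $X_{\bar{K}}$ and
$J_{\bar{K}}$ are finite purely inseparable extensions of a common field. By
Zariski--Nagata purity, the connected \'etale coverings of a smooth projective surface
correspond to the finite separable extensions of its function field that are unramified
at all divisorial valuations. This notion is unaffected by finite purely inseparable
extensions, by the topological invariance of \'etale coverings (\cite{SGA1}, Expos\'es IX
and X). Since $J$ is rational, $X_{\bar{K}}$ is simply connected.

Suppose $\chara(K)=0$. Choose $X$ as in Theorem \ref{values} with $n\neq12$, embed it
into $\PP^N$, and let $Z$ be the blowing-up of $\PP^N$ along $X$. Then $Z$ is rational,
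and its cohomology is a sum of Tate twists of $\QQ_\ell$. For $\chara(K)=0$, the rational
volume extends to a ring homomorphism on the Grothendieck ring of $K$-varieties
\cite{Nicaise2011}. Thus
$$
s(Z)=N+1+(N-3)n,\qquad\text{whereas}\qquad\Tr(Z)=N+1+12(N-3).
$$
These numbers differ.
\qed

\begin{remark}
Our construction leaves three questions open. It does not give a simply connected
surface violating the trace formula in mixed characteristic. For $p=2,3$ it does not give
a surface of split type without rational points. And it does not decide whether the trace
formula holds for cohomologically tame varieties with a tame point and trivial canonical
sheaf.
\end{remark}

\end{document}
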